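\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{assumption}[satz]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[satz]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\toD}{\xrightarrow{\ \mathcal D\ }}
\newcommand{\toP}{\xrightarrow{\ \mathcal P\ }}
\allowdisplaybreaks

\begin{document}

\title{Measuring stationarity over the whole range of long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen, Preu\ss{} and Dette estimated an $L_2$-measure of non-stationarity from the squared periodograms of $M$ blocks of length $N$. They proved asymptotic normality for Gaussian locally stationary processes with memory parameter below $1/8$, under a growth condition linking $N$ and $M$. We show that their statistic is asymptotically normal for all memory parameters below $1/2$ and for linear processes with eight moments. The rate and the covariance change at $1/8$, and we determine them below, at and above this value. It suffices that $N,M\to\infty$, unless the memory parameter varies in time and reaches $1/8$. In that case we require $M/\log N\to\infty$, and an example shows that $M\asymp\log N$ is not enough. We also find the exact order of the bias under stationarity, which shows that the earlier growth condition is necessary for the earlier centering. A weighted and bias-corrected statistic gives a consistent test for stationarity with standard normal critical values on the whole range.
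\end{abstract}

\section{Introduction}

Slowly decaying sample autocovariances may be caused by long memory or by a dependence structure that changes over time. A procedure for checking stationarity should therefore remain valid under long-range dependence. A natural framework is that of locally stationary processes [see Dahlhaus (1997)], which have a time varying spectral density $f(u,\lambda)$. For short-memory processes, Dette, Preu\ss{} and Vetter (2011) measured the deviation from stationarity by
\begin{equation}\label{D2}
\int_0^1\int_{-\pi}^{\pi}\{f(u,\lambda)-\bar f(\lambda)\}^2\,d\lambda\,du,\qquad \bar f(\lambda)=\int_0^1f(u,\lambda)\,du .
\end{equation}
They estimated this quantity by splitting the $T=NM$ observations into $M$ blocks of length $N$ and summing squared periodograms.

Sen, Preu\ss{} and Dette (2016), henceforth SPD, studied the same estimator when $f(u,\lambda)$ has a pole of order $\lambda^{-2d(u)}$. We refer to their results by the numbering of the arXiv version. With $d_\infty=\max_u d(u)$, their main result (Theorem 3.2) is a central limit theorem for Gaussian processes under the conditions
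\begin{equation}\label{SPDcond}
d_\infty<1/8,\qquad \sqrt T/N^{1-4d_\infty}\to0,\qquad N/T\to0 .
\end{equation}
The limiting variance involves $\int f^4$, which is infinite from $1/8$ on. For $d_\infty<1/4$ they proposed a bootstrap, without identifying a limit law. To our knowledge the range \eqref{SPDcond} has not been enlarged since.

Several related results are available. Preu\ss{} and Vetter (2013) considered a Kolmogorov--Smirnov distance. Its short-memory limit persists for memory parameters below $1/4$, and their FARI($\infty$) bootstrap gives a test up to $1/2$. Dette, Preu\ss{} and Sen (2017) tested for long memory in non-stationary series. Ould Haye and Philippe (2025, 2026) used finitely many Fourier frequencies to separate stationary from integrated processes. Nonlinear functionals of the periodogram of a stationary process were studied by Deo and Chen (2000), Fa\"y, Moulines and Soulier (2002) and Fa\"y (2008). The non-standard behavior of the lowest Fourier frequencies under long memory goes back to K\"unsch (1986) and Hurvich and Beltrao (1993). Reisen, Moulines, Soulier and Franco (2007) showed that these frequencies remain correlated across blocks.

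In this paper we prove that the estimator of SPD, centered at its mean, is asymptotically normal for all $d_\infty<1/2$. The second condition in \eqref{SPDcond} is not needed, and the innovations need not be Gaussian. The reason is that a Fourier transform at a non-zero Fourier frequency annihilates constants. Innovations lying $h$ blocks in the past therefore enter with the summable weight $h^{d-2}$ instead of $h^{d-1}$. To exploit this we replace the cumulant calculations of SPD by variance bounds in terms of operator norms.

What fails outside \eqref{SPDcond} is the centering. The real and imaginary parts of the lowest Fourier transforms have different variances, and this creates a bias of exact order $N^{4d-1}$. We remove it by one additional statistic. Together with the frequency weight $\lambda^2$, this yields a test for all $d_\infty<1/2$ which needs neither resampling nor an estimate of $d$.

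Section 2 describes the model and the statistics. The limit theorems and their sharpness are the subject of Section 3, and the test is given in Section 4. All proofs are collected in two appendices, Sections 5 and 6.

\section{The model and the empirical measure of stationarity}

We write $y_+^{x-1}=y^{x-1}$ for $y>0$ and $y_+^{x-1}=0$ otherwise. The letters $C$ and $\eta$ denote positive constants which do not depend on $T$ and may change from line to line.

\begin{assumption}\label{ass1}
The observations are $X_{t,T}=\sum_{l\ge0}\psi_{t,T,l}Z_{t-l}$, $t=1,\dots,T$. The $Z_t$ are independent and identically distributed with $\E Z_t=0$, $\E Z_t^2=1$ and $\E Z_t^8<\infty$. There are functions $\psi_l:[0,1]\to\R$ with the following properties.
\begin{itemize}
\item[1)] $\sum_{l\geq0}\{\psi_{t,T,l}-\psi_l(t/T)\}^2\le CT^{-2}$ for all $t$ and $T$.
\item[2)] $\psi_l(u)=a(u)\,l_+^{d(u)-1}+b_l(u)$, where $a:[0,1]\to\R$ and $d:[0,1]\to(0,1/2)$ are continuously differentiable, the $b_l$ are continuous, and $\sum_{l\geq 0}(1+l)^{1/2}\|b_l\|_\infty<\infty$.
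\end{itemize}
\end{assumption}

For a positive function $d$ with $d_\infty<1/2$, this follows from part 1) of Assumption 2.1 in SPD, where $b_l=O(l^{d_\infty-2})$. Parts 2) and 3) of their assumption are not needed. Short-memory processes are included through $a\equiv0$. Eight moments are what the variance of a squared periodogram requires. We put
\[
\Psi(u,\lambda)=\sum_{l\ge0}\psi_l(u)e^{-il\lambda},\qquad f(u,\lambda)=\frac{|\Psi(u,\lambda)|^2}{2\pi},\qquad \kappa_4=\E Z_t^4-3 .
\]
Summation by parts shows that $f$ is continuous on $[0,1]\times(0,\pi]$ and that $f(u,\lambda)\le C|\lambda|^{-2d(u)}$. We exclude the trivial case $f\equiv0$. As in the proofs of SPD, the hypothesis of stationarity is
\begin{equation}\label{H0}
H_0:\quad\text{the functions $\psi_l$ do not depend on $u$.}
\end{equation}
Under $H_0$ the function $a$ is constant and $d$ can be taken constant, because the difference of two distinct sequences of the form $a\,l^{d-1}$ is not summable.

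Let $T=NM$ with $N$ even. \emph{All limits refer to $N\to\infty$ and $M\to\infty$.} The index $j$ runs through $1,\dots,M$ and the index $k$ through $1,\dots,N/2$. A bar over an array denotes its average over $j$, and $z^*$ is the complex conjugate of $z$. Put $u_j=(j-1/2)/M$, $\lambda_k=2\pi k/N$ and
\[
J_{jk}=\frac1{\sqrt{2\pi N}}\sum_{s=1}^NX_{(j-1)N+s,T}\,e^{-is\lambda_k},\qquad I_{jk}=|J_{jk}|^2 .
\]
For $\nu\in\{0,2\}$ we consider
\begin{equation}\label{stats}
\hat F_{1,T}=\frac1T\sum_{j,k}\lambda_k^\nu I_{jk}^2,\qquad
\hat F_{2,T}=\frac1N\sum_k\lambda_k^\nu\,\bar I_k^{\,2},\qquad
\hat D_T^2=2\pi\hat F_{1,T}-4\pi\hat F_{2,T},
\end{equation}
and $\hat B_T=2\pi\hat F_{1,T}/M$. \emph{For $\nu=0$ these are exactly the statistics of SPD.} The choice $\nu=2$ is used in Section 4. The corresponding measure is
\[
D^2=\int_0^1\int_{-\pi}^\pi\lambda^\nu\{f(u,\lambda)-\bar f(\lambda)\}^2\,d\lambda\,du .
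\]
For $\nu=0$ it equals \eqref{D2} and may be infinite if $d_\infty\geq1/4$. For $\nu=2$ it is always finite. Compensating a pole by a vanishing weight is a classical device for quadratic forms [see Fox and Taqqu (1987)].

\section{Weak convergence and bias}

We distinguish three cases:
\begin{itemize}
\item the \emph{regular} case: $\nu=0$ and $d_\infty<1/8$, or $\nu=2$ and any $d_\infty<1/2$;
\item the \emph{critical} case: $\nu=0$ and $d_\infty=1/8$;
\item the \emph{supercritical} case: $\nu=0$ and $1/8<d_\infty<1/2$.
\end{itemize}
The next condition is imposed only in the last two cases. Its requirement on $M$ is met whenever $M$ grows like some power of $T$.

\begin{assumption}\label{ass2}
The function $a$ is positive. Either $d$ is constant, or $d'$ is Lipschitz continuous and $M/\log N\to\infty$.
\end{assumption}

We define a symmetric $2\times2$ matrix $V_T$ through its quadratic form in $c=(c_1,c_2)^\top$. In the regular case let $H_c=\lambda^\nu f\,(2c_1f+c_2\bar f)$ and
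\begin{equation}\label{Va}
c^\top V_Tc=\frac1{\pi T}\int_0^1\!\int_{-\pi}^\pi\big(c_1^2\lambda^{2\nu}f^4+H_c^2\big)\,d\lambda\,du+\frac{\kappa_4}{4\pi^2T}\int_0^1\Big(\int_{-\pi}^\pi H_c\,d\lambda\Big)^2du .
\end{equation}
In the critical case let $f_{jk}=f(u_j,\lambda_k)$ and
\begin{equation}\label{Vb}
c^\top V_Tc=\frac4{T^2}\sum_{j,k}\big\{c_1^2f_{jk}^4+f_{jk}^2(2c_1f_{jk}+c_2\bar f_k)^2\big\}.
\end{equation}
In the supercritical case the lowest frequencies dominate. For a two-sided standard Brownian motion $\mathcal W$, $j\in\Z$ and $k\geq1$ put
\begin{equation}\label{zeta}
\zeta_{jk}=\frac1{\sqrt{2\pi}}\int_\R\Big(\int_0^1(s+j-y)_+^{d_\infty-1}e^{-2\pi iks}\,ds\Big)d\mathcal W(y),\qquad\mu_k=\E|\zeta_{0k}|^2 .
\end{equation}
Let $Y_j^K=\sum_{k\le K}(|\zeta_{jk}|^4,\,2\mu_k|\zeta_{jk}|^2)^\top$ and
\[
\vartheta^K=\sum_{h\in\Z}\Cov(Y_0^K,Y_h^K),\qquad\vartheta=\lim_{K\to\infty}\vartheta^K .
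\]
We shall see that the series and the limit exist. The matrix $\vartheta$ depends only on $d_\infty$. With $\alpha_j=a(u_j)^2N^{2d(u_j)}$ we set
\begin{equation}\label{Vc}
c^\top V_Tc=\frac1{T^2}\sum_j\big\{c_1^2\vartheta_{11}\alpha_j^4+2c_1c_2\vartheta_{12}\alpha_j^3\bar\alpha+c_2^2\vartheta_{22}\alpha_j^2\bar\alpha^2\big\}.
\end{equation}
In each case $v_T$ denotes the upper left entry of $V_T$.

\begin{satz}\label{main}
Let Assumption \ref{ass1} hold, and in the critical and supercritical cases also Assumption \ref{ass2}. Then $\hat F_T=(\hat F_{1,T},\hat F_{2,T})^\top$ is asymptotically normal with covariance matrix $V_T$. Precisely, $V_T/v_T$ is bounded, $\Cov(\hat F_T)=V_T+o(v_T)$, and for every $c\in\R^2$
\[
\E\exp\Big(\frac{i\,c^\top(\hat F_T-\E\hat F_T)}{\sqrt{v_T}}\Big)-\exp\Big(-\frac{c^\top V_Tc}{2v_T}\Big)\longrightarrow0 .
\]
Moreover, $c^\top V_Tc\ge\eta c_1^2v_T$ for all $c$.
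\end{satz}

Taking $c=(2\pi,-4\pi)^\top$ gives the result for the measure of stationarity.

\begin{kor}\label{cor}
Under the assumptions of Theorem \ref{main},
\[
\frac{\hat D_T^2-\E\hat D_T^2}{\sqrt{\Var\hat D_T^2}}\toD\mathcal N(0,1),\qquad \Var\hat D_T^2\sim c^\top V_Tc\asymp v_T .
\]
In particular, for $\nu=0$ and constant $d$,
\[
\Var\hat D_T^2\asymp\begin{cases}1/T,&d<1/8,\\ (\log N)/T,&d=1/8,\\ N^{8d-1}/T,&1/8<d<1/2 .\end{cases}
\]
\end{kor}

\begin{rem}
For $\nu=0$, $d_\infty<1/8$ and $\kappa_4=0$, the matrix $TV_T$ is the matrix $\boldsymbol\Sigma$ of SPD. Their Theorem 3.2 follows from Theorem \ref{main} and the expansion of the mean in their Theorem 6.1a). The term with $\kappa_4$ in \eqref{Va} confirms the variance formula for non-Gaussian innovations which SPD state without proof.
\end{rem}

If $d$ varies and $d_\infty>1/8$, only blocks with $d_\infty-d(u_j)=O(1/\log N)$ contribute in the example below, and there are about $M/\log N$ of them. Hence the condition on $M$ in Assumption \ref{ass2} cannot be relaxed to $M\ge C\log N$, however large $C$ is.

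\begin{prop}\label{sharp}
Let $\nu=0$, let the $Z_t$ be Gaussian, and let $\psi_{t,T,l}=l_+^{d(t/T)-1}$, where $d$ is linear and strictly decreasing with values in $(1/8,1/2)$. If $M\asymp\log N$, then neither $\hat F_{1,T}$ nor $\hat D_T^2$, standardized by its mean and variance, converges to $\mathcal N(0,1)$ along any subsequence.
\end{prop}

The asymptotic test of SPD rejects $H_0$ if
\begin{equation}\label{oldtest}
\sqrt T\,(\hat D_T^2+\hat B_T)\Big/\Big(\frac{2\pi^2}{3T}\sum_{j,k}I_{jk}^4\Big)^{1/2}\ge u_{1-\alpha},
\end{equation}
where $u_{1-\alpha}$ is the $(1-\alpha)$-quantile of $\mathcal N(0,1)$. They justify it under \eqref{SPDcond}. The next result shows what happens outside that range. Here $\mathrm B$ is the Beta function.

\begin{satz}\label{bias}
Let $\nu=0$, and let Assumption \ref{ass1} and $H_0$ hold with $a>0$. Then
\[
\E(\hat D_T^2+\hat B_T)\sim a^4\,\mathfrak b(d)\,N^{4d-1},\qquad
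\mathfrak b(d)=\frac{\mathrm B(d,1-2d)^2}{2\pi^3}\sum_{k=1}^\infty\frac1{k^2}\Big(\int_0^1z^{2d-1}\sin(2\pi kz)\,dz\Big)^2>0 .
\]
\begin{itemize}
\item[a)] For $d<1/8$, the statistic $\sqrt T(\hat D_T^2+\hat B_T)$ has a centered normal limit if and only if $\sqrt T/N^{1-4d}\to0$.
\item[b)] The probability that \eqref{oldtest} rejects the true hypothesis tends to one in each of the following cases: $d<1/8$ and $\sqrt T/N^{1-4d}\to\infty$; $d=1/8$ and $M/\log N\to\infty$; $d>1/8$.
\end{itemize}
\end{satz}

\section{Critical values without resampling}

For a centered complex Gaussian variable $J$ we have $\E|J|^4=2(\E|J|^2)^2+|\E J^2|^2$. The statistic $\hat D_T^2$ accounts only for the first term, and the second one causes the bias in Theorem \ref{bias}. We therefore define
\[
\hat F_{3,T}=\frac1N\sum_k\lambda_k^\nu\Big|\frac1M\sum_jJ_{jk}^2\Big|^2,\qquad
\check D_T^2=\hat D_T^2+2\hat B_T-2\pi\hat F_{3,T},\qquad
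\hat\tau^2=\frac{16\pi^2}N\sum_k\lambda_k^{2\nu}\,\bar I_k^{\,4}.
\]
Thus $\check D_T^2$ is a weighted sum of empirical fourth cumulants of the Fourier transforms. We reject $H_0$ if
\begin{equation}\label{newtest}
\sqrt T\,\check D_T^2/\hat\tau\ge u_{1-\alpha}.
\end{equation}

\begin{satz}\label{test}
Let Assumption \ref{ass1} hold. Let $\nu=2$ and $d_\infty<1/2$, or let $\nu=0$ and $d_\infty<1/8$.
\begin{itemize}
\item[a)] If $H_0$ holds, and if $\kappa_4=0$ or $\sqrt T/N\to0$, then $\sqrt T\,\check D_T^2/\hat\tau\toD\mathcal N(0,1)$.
\item[b)] We always have $\check D_T^2\toP D^2$. If $f(u,\lambda)$ depends on $u$, then $\sqrt T\,\check D_T^2/\hat\tau\toP\infty$.
\end{itemize}
\end{satz}

For Gaussian processes, the test \eqref{newtest} with $\nu=2$ therefore has asymptotic level $\alpha$ and is consistent for all $d_\infty<1/2$ and all $N,M\to\infty$. If $\kappa_4\neq0$ we need in addition the condition $\sqrt T/N\to0$, which does not involve $d$.

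\begin{rem}
Three points are left open. We have not shown that the condition on $M$ in Assumption \ref{ass2} is necessary in the critical case. Under the alternative, Theorem \ref{main} centers at the exact mean, and we do not expand this mean further. Finally, all results are asymptotic, and we have not studied the finite sample behavior of \eqref{newtest}.
\end{rem}

\section{Appendix: technical details}

Put $L=\log N$ and $\sd(F)=\|F-\E F\|_2$. For a finite family of linear forms $\xi_i=\sum_rc_i(r)Z_r$, let $\|(\xi_i)\|_\op$ be the $\ell^2$ operator norm of the matrix $(c_i(r))$. It bounds the Euclidean norm of each row and each column. We use without comment the Marcinkiewicz--Zygmund inequality $\|\xi_i\|_8\le C\|c_i\|\,\|Z_0\|_8$, where $\|c_i\|$ is the Euclidean norm.

Let $\mathcal B_j=[(j-1)/M,j/M]$ and $d_j=d(u_j)$. In the critical and supercritical cases we put
\[
g_{jk}=(N/k)^{d_j},\qquad\varepsilon_{jk}=\frac1M+\log(N/k)\int_{\mathcal B_j}|d'(v)|\,dv .
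\]
In the regular case we put $g_{jk}=(N/k)^\delta$ and $\varepsilon_{jk}=1/M$. Here $\delta=d$ if $d$ is constant. Otherwise we fix $\delta>d_\infty$ with $\delta<1/8$ for $\nu=0$ and $\delta<1/2$ for $\nu=2$. In all cases let
\[
w_{jk}=\lambda_k^\nu g_{jk}^4,\qquad s_T^2=\sum_{j,k}w_{jk}^2 .
\]
It will turn out that $v_T\asymp s_T^2/T^2$. In the regular case $s_T^2\asymp T$. Under Assumption \ref{ass2}, the Lipschitz continuity of $d$ shows that
\begin{equation}\label{many}
d_j\ge d_\infty-1/L\quad\text{for at least $\eta M/L$ indices $j$.}
\end{equation}

\subsection{The local Fourier transforms}

Let $\varphi_l(u)=a(u)l_+^{d(u)-1}$. Define $J_{jk}^0$ and $\Delta_{jk}$ in the same way as $J_{jk}$, with $\psi_{t,T,l}$ replaced by $\psi_l(u_j)$ and by $\varphi_l(t/T)-\varphi_l(u_j)$, respectively. Write
\[
J_{jk}=J_{jk}^0+\Delta_{jk}+\Delta'_{jk}.
\]
Let $J_{jk}^{0,m}$ be the part of $J_{jk}^0$ which involves the innovations of the blocks $j-m,\dots,j$. The Bartlett approximation of $J^0_{jk}$ is
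\[
\tilde J_{jk}=\frac{\Psi(u_j,\lambda_k)}{\sqrt{2\pi}}\,W_{jk},\qquad W_{jk}=\frac1{\sqrt N}\sum_{s=1}^NZ_{(j-1)N+s}\,e^{-is\lambda_k}.
\]

\begin{lem}\label{dft}
Let Assumption \ref{ass1} hold. Outside the regular case, suppose that $d$ is constant or that $L/M$ is bounded.
\begin{itemize}
\item[a)] The families $(J^0_{jk}/g_{jk})_{j,k}$ and $(\tilde J_{jk}/g_{jk})_{j,k}$ have bounded operator norm, and all their coefficients are bounded by $CN^{-1/2}$. Moreover, $\|J_{jk}^0-\tilde J_{jk}\|_2\le Cg_{jk}k^{-1/2}$.
\item[b)] $\|((J_{jk}^0-J_{jk}^{0,m})/g_{jk})_{j,k}\|_\op\le Cm^{-1/2}$ for $m\geq1$.
\item[c)] $\|(\Delta'_{jk}/g_{jk})_{j,k}\|_\op\to0$.
\item[d)] For each $j$, $\|(\Delta_{jk}/(\varepsilon_{jk}g_{jk}))_k\|_\op\le C$, and $\varepsilon_{jk}\le C$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{The long-memory part.} Let $x$ range over a compact subset of the strip $0<\Re x<1/2$. For $0\le s_0\le N$ put
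\[
A_k^{x,s_0}=(N/k)^{-x}N^{-1/2}\sum_{s_0<s\le N}e^{-is\lambda_k}\sum_{l\ge1}l^{x-1}Z_{s-l},\qquad \Theta_k(m)=(N/k)^{-x}\sum_{l>m}l^{x-1}e^{-il\lambda_k}.
\]
Estimating the terms with $l\le N/k$ directly and the others by summation by parts, we get $|\Theta_k(m)|\le C(1+km/N)^{\Re x-1}$ for $m\ge0$. The coefficient of $Z_r$ in $A_k^{x,s_0}$ is
\begin{equation}\label{coef}
N^{-1/2}e^{-ir\lambda_k}\big\{\Theta_k(0)1_{\{s_0<r\le N\}}+\Theta_k(s_0-r)1_{\{r\le s_0\}}-\Theta_k(N-r)1_{\{r\le N\}}\big\}.
\end{equation}
The first term is a bounded diagonal matrix times a part of the unitary Fourier matrix. After a change of index, each of the other two is dominated by a multiple of the matrix
\[
\Lambda(k,m)=N^{-1/2}(1+km/N)^{\Re x-1},\qquad k,m\ge1 .
\]
Since $\int_0^\infty(1+z)^{\Re x-1}z^{-1/2}dz<\infty$, we have $\sum_m\Lambda(k,m)m^{-1/2}\le Ck^{-1/2}$, and the same holds with $k$ and $m$ interchanged. Schur's test, followed by Cauchy's integral formula in $x$, gives
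\begin{equation}\label{Abound}
\|(A_k^{x,s_0})_k\|_\op+\|(\partial_xA_k^{x,s_0})_k\|_\op\le C .
\end{equation}
Also $\sum_m\Lambda(k,m)^2\le C/k$. For $s_0=0$ the first term in \eqref{coef} is the Bartlett approximation. This proves the bounds in a) on the coefficients and on $J_{jk}^0-\tilde J_{jk}$ for the long-memory part.

Now let $x$ be real, $s_0=0$, $h\ge2$ and $-hN<r\le-(h-1)N$. The partial sums of $e^{-is\lambda_k}$ are $O(N/k)$, and the sum over $s=1,\dots,N$ vanishes. Summation by parts therefore bounds the coefficient of $Z_r$ in $A_k^{x,0}$ by
\begin{equation}\label{far}
CN^{-1/2}k^{x-1}h^{x-2}.
\end{equation}
These coefficients form a matrix with Hilbert--Schmidt norm at most $Ch^{x-2}$. For fixed $h$, the parts of the $J_{jk}^0$ which involve block $j-h$ use disjoint innovations for different $j$. The operator norm of the whole family at lag $h$ is therefore a maximum over $j$, and it is at most $C(1+h)^{d_\infty-2}$. Here we use \eqref{Abound} for $h=0,1$. Summing over $h\geq0$ and over $h>m$ gives the operator norm bounds in a) and b) for the long-memory part.

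\emph{The short-memory part.} A matrix with entries $\beta_{t,t-r}$ has operator norm at most $\sum_l\sup_t|\beta_{t,l}|$. The blockwise Fourier transform and division by $g_{jk}\geq1$ are contractions. The short-memory part thus contributes at most $\sum_l\|b_l\|_\infty$ to the norm in a), and at most $\sum_{l>mN}\|b_l\|_\infty\le Cm^{-1/2}$ in b). Its coefficients are $O(N^{-1/2})$. Its Bartlett remainder has $L^2$-norm at most $\sum_l\|b_l\|_\infty(2l/N)^{1/2}\le CN^{-1/2}$.

The norm in c) is at most
\[
\sum_l\sup_{|u-v|\le1/M}|b_l(u)-b_l(v)|+CT^{-1/2},
\]
where the last term is the Hilbert--Schmidt norm of the errors in part 1) of Assumption \ref{ass1}. This tends to zero by dominated convergence.

\emph{Part d).} For $t/T\in\mathcal B_j$ we have
\[
\varphi_l(t/T)-\varphi_l(u_j)=\int_{\mathcal B_j}\varphi_l'(v)\big(1_{\{v<t/T\}}-1_{\{v<u_j\}}\big)\,dv .
\]
Up to a shift of the innovations, $\sqrt{2\pi}\Delta_{jk}$ is therefore an integral over $v\in\mathcal B_j$ of a difference of two terms of the form
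\[
(N/k)^{x}\big\{[a'(v)+a(v)d'(v)\log(N/k)]\,A_k^{x,s_0}+a(v)d'(v)\,\partial_xA_k^{x,s_0}\big\},\qquad x=d(v),
\]
with $s_0$ independent of $k$. We have $(N/k)^{d(v)}\le Cg_{jk}$ on $\mathcal B_j$. In the regular case we also have $|d'(v)|(N/k)^{d(v)}\log(N/k)\le Cg_{jk}$. The claim now follows from \eqref{Abound} and the triangle inequality.
\end{proof}

Write the long-memory part of $J_{jk}^0$ as $a(u_j)N^{d_j}\chi_{jk}$. Thus $\chi_{jk}$ is $(2\pi)^{-1/2}k^{-d_j}A_k^{d_j,0}$, shifted to block $j$. The next lemma holds for every $d_\infty\in(0,1/2)$. For stationary processes, the limiting covariances in part a) were obtained by Reisen et al.\ (2007).

\begin{lem}\label{low}
Fix $k$ and $k'$.
\begin{itemize}
\item[a)] Let $h$ be fixed and let $j=j_T$ satisfy $d_j\to d_\infty$. Then all mixed moments of order at most eight of $\chi_{jk}$, $\chi_{j+h,k'}$ and their conjugates converge to those of $\zeta_{0k}$, $\zeta_{hk'}$.
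\item[b)] For $p,p'\in\{2,4\}$, $|\Cov(|\chi_{jk}|^p,|\chi_{j+h,k'}|^{p'})|\le C(1+|h|)^{d_\infty-3/2}$, uniformly in $j$ and $h$.
\end{itemize}
\end{lem}

\begin{proof}
a) Multiply the coefficient of $Z_{(j-1)N+\lceil Ny\rceil}$ in $\chi_{jk}$ by $\sqrt N$. The result is a Riemann sum which converges to the kernel of $\zeta_{0k}$ at $y$. By \eqref{coef} and \eqref{far} it is dominated by $C(1+|y|)^{d_\infty-2}$. Hence the second moments converge. The cumulants of orders three to eight are $O(N^{-1/2})$, because all coefficients are.

b) Let $h\geq2$. Delete from $\chi_{j+h,k'}$ the innovations of all blocks up to $j$. The result is independent of $\chi_{jk}$, and by \eqref{far} the deleted part has $L^8$-norm at most $Ch^{d_\infty-3/2}$. H\"older's inequality gives the claim. Negative $h$ is symmetric, and $|h|\le1$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Step 1: freezing the coefficients.} Let $\hat F_{i,T}^0$ be $\hat F_{i,T}$ computed from the $J^0_{jk}$. We show that
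\begin{equation}\label{freeze}
\sd\big(T\hat F_{i,T}-T\hat F_{i,T}^0\big)=o(s_T),\qquad i=1,2,3 .
\end{equation}
Note that
\[
T\hat F_{2,T}=\frac1M\sum_{j,j'}\sum_k\lambda_k^\nu I_{jk}I_{j'k},\qquad T\hat F_{3,T}=\frac1M\sum_{j,j'}\sum_k\lambda_k^\nu J_{jk}^2(J_{j'k}^*)^2 .
\]
We first remove the $\Delta_{jk}$, one factor at a time. Apply Lemma \ref{prod}a) for each $j$, or each pair $(j,j')$, and use the triangle inequality and Lemma \ref{dft}. The standard deviation of the change is at most
\[
C\sum_j\Big(\sum_k\lambda_k^{2\nu}\varepsilon_{jk}^2g_{jk}^8\Big)^{1/2}\quad(i=1),\qquad
C\sum_j\Big(\sum_k\lambda_k^{2\nu}\varepsilon_{jk}^2g_{jk}^4\,\overline{g^4_k}\Big)^{1/2}\quad(i=2,3),
\]
where Jensen's inequality was applied to the average over $j'$. The summand $1/M$ in $\varepsilon_{jk}$ contributes at most $Cs_T/\sqrt M$, by the Cauchy--Schwarz inequality.

The other summand is present only if $d$ varies and the case is not regular. Put $\Phi(x)=\sum_k(N/k)^{8x}$ for $i=1$, and $\Phi(x)=\sum_k\overline{g_k^4}\,(N/k)^{4x}$ for $i=2,3$. Then $\sum_j\Phi(d_j)\le s_T^2$. Since $L/M$ is bounded, $\Phi\circ d$ and $\Phi''\circ d$ vary by bounded factors on each $\mathcal B_j$. By Lemma \ref{calc} the contribution is at most
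\[
C\int_0^1|d'(u)|\,\Phi''(d(u))^{1/2}du\le C\Big(L\int_0^1\Phi(d(u))\,du\Big)^{1/2}\le C\sqrt{L/M}\;s_T=o(s_T).
\]

Next we remove the $\Delta'_{jk}$, using Lemma \ref{prod}a) with the index $(j,k)$. For $i=2,3$ we do this separately for each value of $j'-j$ modulo $M$ and then average. The weights have Euclidean norm at most $s_T$, so Lemma \ref{dft}a) and c) give the bound $o(s_T)$. This proves \eqref{freeze}.

\medskip\noindent
{\bf Step 2: linearization.} Let $I_{jk}^0=|J_{jk}^0|^2$, $\gamma_{jk}=\E I_{jk}^0$ and $U_k=\lambda_k^{\nu/2}(\bar I_k^0-\bar\gamma_k)$. Up to a constant,
\[
T\hat F_{2,T}^0=2\sum_{j,k}\lambda_k^\nu\bar\gamma_kI_{jk}^0+M\sum_kU_k^2 .
\]
Apply Lemma \ref{squares} to the real and imaginary parts of the $J_{jk}^0/g_{jk}$. It gives
\begin{equation}\label{quad}
\sd\Big(M\sum_kU_k^2\Big)\le CM\Big\{\sum_k\lambda_k^{2\nu}\Big(M^{-2}\sum_jg_{jk}^4\Big)^2\Big\}^{1/2}\le\frac{Cs_T}{\sqrt M}.
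\end{equation}
With $\xi_{jk}=J_{jk}^0/g_{jk}$, it follows that $\sd(Tc^\top\hat F_T-S_T)=o(s_T)$, where
\[
S_T=\sum_{j,k}\big(p_{jk}|\xi_{jk}|^4+q_{jk}|\xi_{jk}|^2\big),\qquad p_{jk}=c_1w_{jk},\qquad q_{jk}=2c_2\lambda_k^\nu\bar\gamma_kg_{jk}^2 .
\]
Since $\gamma_{jk}\le Cg_{jk}^2$, Jensen's inequality gives
\begin{equation}\label{pq}
\sum_j(p_{jk}^2+q_{jk}^2)\le C\sum_jw_{jk}^2\qquad\text{for each $k$.}
\end{equation}
In particular $\sd(S_T)\le Cs_T$, by Lemma \ref{prod}a).

\medskip\noindent
{\bf Step 3: normal approximation.} Put $\sigma_j^2=\sum_k(p_{jk}^2+q_{jk}^2)$. Then $\sum_j\sigma_j^2\le Cs_T^2$. If $g_{jk}$ does not depend on $j$, then $\sigma_j^2\le Cs_T^2/M$. Otherwise \eqref{many} gives $\sigma_j^2\le C\sum_k(N/k)^{8d_\infty}\le C(L/M)s_T^2$. In either case $\max_j\sigma_j=o(s_T)$.

Fix $\epsilon>0$. Let $S_T'$ be obtained from $S_T$ by replacing $J_{jk}^0$ with $J_{jk}^{0,m}$, and $Z_r$ with the centered version of $Z_r1_{\{|Z_r|\le B\}}$. The second replacement changes $Z_r$ by a variable whose $L^8$-norm tends to zero as $B\to\infty$. By Lemma \ref{dft}b) and Lemma \ref{prod}a), we can choose $m$ and $B$ such that $\sd(S_T-S_T')\le\epsilon s_T$ for all large $T$.

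Now $(S_T'-\E S_T')/s_T=\sum_jR_j$, where the $R_j$ are centered and $m$-dependent. By Lemma \ref{prod}c), $\|R_j\|_4\le C_B\sigma_j/s_T$. Hence $\sum_j\E R_j^2=O(1)$ and $\sum_j\E R_j^4\to0$. Orey's (1958) theorem states that a centered $m$-dependent triangular array with bounded sum of variances, which satisfies Lindeberg's condition, has asymptotically normal row sums if their variances converge. Applying it along subsequences and then letting $\epsilon\to0$, we obtain
\[
\E\exp\{i(S_T-\E S_T)/s_T\}-\exp\{-\Var(S_T)/(2s_T^2)\}\to0\qquad\text{for every }c .
\]
Here $s_T$ may be replaced by any sequence of the same order. It remains to show that
\begin{equation}\label{goal}
\Var S_T=T^2c^\top V_Tc+o(s_T^2),\qquad \eta c_1^2s_T^2\le T^2c^\top V_Tc\le C|c|^2s_T^2 .
\end{equation}

\medskip\noindent
{\bf Step 4: the regular and the critical case.} In both cases
\begin{equation}\label{high}
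\sum_{j,k}w_{jk}^2/k=o(s_T^2).
\end{equation}
In the regular case this is immediate. In the critical case the left side is $O(T)$. On the other hand, Fatou's lemma and the Lipschitz continuity of $d$ give
\[
\liminf s_T^2/T\ge\eta\int_0^1\frac{du}{1-8d(u)}=\infty .
\]

In $S_T$ we replace $J_{jk}^0$ by $\tilde J_{jk}$, one factor at a time, and $\bar\gamma_k$ by $\bar f_k$. By Lemma \ref{dft}a), the normalized difference of the two transforms has $L^2$-norm $O(k^{-1/2})$, all normalized third moments are $O(N^{-1/2})$, and $|\bar\gamma_k-\bar f_k|\le C\overline{g_k^2}\,k^{-1/2}$. Lemma \ref{prod}a) and b), \eqref{pq} and \eqref{high} show that the change has standard deviation $o(s_T)$. The terms with $k=N/2$ have total variance $O(M)$ and can be dropped. We are left with
\[
\sum_j\sum_{k<N/2}\lambda_k^\nu\big(c_1f_{jk}^2|W_{jk}|^4+2c_2\bar f_kf_{jk}|W_{jk}|^2\big),
\]
in which the blocks are independent. With $H_{jk}=\lambda_k^\nu f_{jk}(2c_1f_{jk}+c_2\bar f_k)$, Lemma \ref{noise} yields
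\[
\Var S_T=4\sum_{j,k}\big(c_1^2\lambda_k^{2\nu}f_{jk}^4+H_{jk}^2\big)+\frac{4\kappa_4}N\sum_j\Big(\sum_kH_{jk}\Big)^2+o(s_T^2).
\]

In the regular case, this expression divided by $T$ converges to $T$ times \eqref{Va}, by dominated convergence. Since $\kappa_4\ge-2$ and $(\int H_c\,d\lambda)^2\le2\pi\int H_c^2\,d\lambda$, the terms with $H_c$ in \eqref{Va} have a non-negative sum. This proves \eqref{goal}.

In the critical case the term with $\kappa_4$ is $O(T)=o(s_T^2)$, which gives \eqref{Vb}. It remains to check that $\sum_{j,k}f_{jk}^4\ge\eta s_T^2$. Comparing the sum with the integral on each interval $[l,l+1]$, we find
\[
\frac{1-e^{-i\lambda}}{i\lambda}\sum_{l\ge1}l^{x-1}e^{-il\lambda}=\Gamma(x)(i\lambda)^{-x}+O(1),
\]
uniformly for $x$ in the range of $d$. As $a>0$, this gives $f_{jk}\ge\eta g_{jk}^2$ for all $\lambda_k$ below some fixed $\lambda_0>0$. The other frequencies contribute $O(T)$ to $s_T^2$. Thus \eqref{goal} holds.

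\medskip\noindent
{\bf Step 5: the supercritical case.} By \eqref{many}, $\sum_j\alpha_j^p\ge\eta MN^{2pd_\infty}/L$ for $p=1,2,4$. Fix $d_*\in(1/8,d_\infty)$. The blocks with $d_j<d_*$ contribute $O(MN^{8d_*})=o(\sum_j\alpha_j^4)$ to $s_T^2$. Hence $s_T^2\asymp\sum_j\alpha_j^4$. If $S_T^K$ is the part of $S_T$ with $k\le K$, then Lemma \ref{prod}a) and \eqref{pq} give
\begin{equation}\label{tail}
\sd(S_T-S_T^K)^2\le\{CK^{1-8d_*}+o(1)\}\,s_T^2 .
\end{equation}

Fix $K$. The short-memory part of $(\xi_{jk})_{j,\,k\le K}$ has operator norm $o(1)$, so it can be dropped by Lemma \ref{prod}a). Then $S_T^K$ becomes $\sum_j\omega_j^\top Y_{j,T}$, where
\[
\omega_j=(c_1\alpha_j^2,\;c_2\alpha_j\bar\alpha)^\top,\qquad Y_{j,T}=\sum_{k\le K}\big(|\chi_{jk}|^4,\;2(\bar\gamma_k/\bar\alpha)|\chi_{jk}|^2\big)^\top .
\]
The blocks with $d_j<d_\infty-L^{-1/2}$ carry a vanishing fraction of $\sum_j\alpha_j^p$ for $p=1,2,4$. On the remaining blocks Lemma \ref{low}a) applies uniformly. It follows first that $\bar\gamma_k/\bar\alpha\to\mu_k$. It then follows that $\Cov(Y_{j,T},Y_{j+h,T})\to\Cov(Y_0^K,Y_h^K)$ for fixed $h$, uniformly on these blocks.

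By Assumption \ref{ass2}, $\alpha_{j+h}/\alpha_j\to1$ uniformly in $j$ for fixed $h$. Also $\sum_j|\omega_j|^2\le Cs_T^2$ and $\max_j|\omega_j|=o(s_T)$. The bound in Lemma \ref{low}b) is summable in $h$. Hence the series defining $\vartheta^K$ converges absolutely, and dominated convergence in $h$ gives
\begin{equation}\label{fixedK}
\Var S_T^K=\sum_j\omega_j^\top\vartheta^K\omega_j+o(s_T^2).
\end{equation}
Applied to the process with $a\equiv1$ and $d\equiv d_\infty$, \eqref{tail} and \eqref{fixedK} show that $(c^\top\vartheta^Kc)^{1/2}$ is a Cauchy sequence for every $c$. So $\vartheta$ exists. Letting $K\to\infty$ in \eqref{tail} and \eqref{fixedK} for the given process proves the first part of \eqref{goal}. The upper bound in \eqref{goal} is clear.

For the lower bound, let $\zeta$ and $\zeta'$ be jointly Gaussian and centered, with $\rho=\E\zeta\zeta'^*$ and $\rho'=\E\zeta\zeta'$. By Wick's formula, the components of $|\zeta|^4$ and $|\zeta'|^4$ in the fourth Wiener chaos have covariance $4|\rho|^4+16|\rho\rho'|^2+4|\rho'|^4\ge0$. The variables $|\zeta_{jk}|^2$ have no such component. Keeping only the diagonal terms with $k=1$, we get $\Var(\sum_{j=1}^nc^\top Y_j^K)\ge4nc_1^2\mu_1^4$ for all $n$ and $K$. Hence $c^\top\vartheta c\ge4c_1^2\mu_1^4$. Finally $\mu_1>0$, since the kernel of $\zeta_{01}$ does not vanish for $y$ slightly below one. This completes the proof of \eqref{goal} and of the theorem. $\hfill\Box$

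\subsection{Proof of Proposition \ref{sharp}}

By Lemma \ref{dft}, the family $(J_{jk}/g_{jk})_k$ has bounded operator norm for each $j$. Since $d$ is linear and $M\asymp L$, the numbers $N^{d_j}$ decrease geometrically in $j$. Lemma \ref{prod}a) and the triangle inequality give
\[
\sd(T\hat F_{1,T})\le C\sum_jN^{4d_j}\le CN^{4d_\infty},\qquad \sd(T\hat F_{2,T})\le\frac CM\Big(\sum_jN^{2d_j}\Big)^2=o(N^{4d_\infty}).
\]
For $7N/8\le r\le15N/16$, the coefficient of $Z_r$ in $\Re J_{11}$ is
\[
(2\pi N)^{-1/2}\sum_{r<s\le N}(s-r)^{d(s/T)-1}\cos(s\lambda_1)\ge\eta N^{d_\infty-1/2}.
\]
Hence $\|\Re J_{11}\|_2\ge\eta N^{d_\infty}$. Put $G=\Re J_{11}/\|\Re J_{11}\|_2$ and $Y=N^{-4d_\infty}T(\hat F_{1,T}-\E\hat F_{1,T})$. Then $\E(Y\mid G)$ is a quartic polynomial in the standard normal variable $G$, with leading coefficient
\[
N^{-4d_\infty}\sum_{j,k}|\E J_{jk}G|^4\ge\eta .
\]
All its coefficients are bounded, because $\|Y\|_2\le C$. By Jensen's inequality, $\|Y\|_2\asymp1$ and $\|Y\|_p\ge\eta p^2-Cp^{3/2}$ for $p\ge2$.

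On the other hand, Gaussian hypercontractivity bounds each moment of $Y$ uniformly in $T$. A normal limit along a subsequence would therefore give $\limsup\|Y\|_p\le C\sqrt p$ along this subsequence, which is impossible for large $p$. Since the fluctuations of $\hat F_{2,T}$ are negligible, the same conclusion holds for $\hat D_T^2$. $\hfill\Box$

\subsection{Proof of Theorem \ref{bias}}

We first compute the means under $H_0$ for both values of $\nu$. The quantities $g_k=g_{jk}$, $w_k=w_{jk}$ and $\gamma_k=\gamma_{jk}$ do not depend on $j$. Write $J^0_{jk}=\sum_rc_{jk}(r)Z_r$ and put
\[
\beta_k=\E(J_{jk}^0)^2,\qquad\varkappa_k=\kappa_4\sum_r|c_{jk}(r)|^4,\qquad r_T=\frac1T\sum_k\frac{w_k}k .
\]
We have $\E\tilde J_{jk}^2=0$ for $k<N/2$. So Lemma \ref{dft}a) gives
\begin{equation}\label{beta}
|\beta_k|\le Cg_k^2k^{-1/2}\quad(k<N/2),\qquad|\beta_{N/2}|\le C,\qquad|\varkappa_k|\le C|\kappa_4|\,g_k^4/N .
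\end{equation}
We claim that, with errors $O(r_T)$,
\begin{align}
\E\hat F_{1,T}&=\frac1N\sum_k\lambda_k^\nu\big\{2\gamma_k^2+|\beta_k|^2+\varkappa_k\big\},\nonumber\\
\E\hat F_{2,T}&=\frac1N\sum_k\lambda_k^\nu\big\{\gamma_k^2+M^{-1}(\gamma_k^2+|\beta_k|^2+\varkappa_k)\big\},\label{means}\\
\E\hat F_{3,T}&=\frac1N\sum_k\lambda_k^\nu\big\{|\beta_k|^2+M^{-1}(2\gamma_k^2+\varkappa_k)\big\}.\nonumber
\end{align}
Under $H_0$ we have $\Delta_{jk}=0$ and $\sum_{j,k}\|\Delta'_{jk}\|_2^2\le C/T$. By H\"older's inequality,
\[
\E|\hat F_{i,T}-\hat F_{i,T}^0|\le\frac CT\sum_{j,k}w_k\|\Delta'_{jk}\|_2\le\frac CT\max_kw_k\le Cr_T .
\]
For $\hat F_{i,T}^0$ the formulas \eqref{means} are exact, apart from the covariances between different blocks.

To bound these, let $j<j'$ and $R=J_{j'k}^0-\tilde J_{j'k}=\sum_r\rho(r)Z_r$. On the innovations which occur in $J_{jk}^0$, the coefficients of $J_{j'k}^0$ and $R$ coincide. Hence the covariance of $I^0_{jk}$ and $I^0_{j'k}$, and that of $(J^0_{jk})^2$ and $(J^0_{j'k})^2$, are bounded in modulus by
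\[
C\Big(|\E J_{jk}^0R|^2+|\E J_{jk}^0R^*|^2+\sum_r|c_{jk}(r)|^2|\rho(r)|^2\Big).
\]
By Lemma \ref{dft}a), the sum over $j$ is at most $Cg_k^2\|R\|_2^2\le Cg_k^4/k$. The total contribution is thus $O(r_T)$, which proves \eqref{means}.

Now let $\nu=0$. Then $r_T=O(N^{4d}/T)$ and $\sum_k|\varkappa_k|=o(N^{4d})$. Therefore
\[
\E(\hat D_T^2+\hat B_T)=\frac{2\pi}N\Big(1-\frac1M\Big)\sum_k|\beta_k|^2+o(N^{4d-1}).
\]
By Lemma \ref{low}a), $N^{-2d}\beta_k\to a^2\E\zeta_{0k}^2$ for fixed $k$. By \eqref{beta}, $N^{-4d}|\beta_k|^2\le Ck^{-1-4d}$ for $k<N/2$. Hence $N^{-4d}\sum_k|\beta_k|^2\to a^4\sum_{k\geq1}|\E\zeta_{0k}^2|^2$. Finally,
\[
\E\zeta_{0k}^2=\frac{\mathrm B(d,1-2d)}{2\pi}\int_0^1\!\!\int_0^1|s-t|^{2d-1}e^{-2\pi ik(s+t)}ds\,dt
=-\frac{\mathrm B(d,1-2d)}{2\pi^2k}\int_0^1z^{2d-1}\sin(2\pi kz)\,dz .
\]
The last integral is positive because $z^{2d-1}$ is strictly decreasing. This proves the formula for the mean.

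Since $\sd(\hat B_T)=o(s_T/T)$, part a) follows from Corollary \ref{cor}. For part b), note that $\sum_{j,k}I_{jk}^4=O_P(s_T^2)$, and that $T(\hat D_T^2+\hat B_T)/s_T$ differs from its mean by $O_P(1)$. This mean is of order $MN^{4d}/s_T$. In the three cases it is of order $\sqrt T/N^{1-4d}$, $\sqrt{M/L}$ and $\sqrt M$, respectively. So the left side of \eqref{oldtest} tends to infinity in probability. $\hfill\Box$

\subsection{Proof of Theorem \ref{test}}

We are in the regular case, so that $s_T^2\asymp T$ and $\sum_kw_k^2\le CN$.

a) We have $\check D_T^2=2\pi\{(1+2/M)\hat F_{1,T}-2\hat F_{2,T}-\hat F_{3,T}\}$. When \eqref{means} is inserted, all terms with $\gamma_k$ and $\beta_k$ cancel. Hence
\[
\E\check D_T^2=\frac{2\pi}N\Big(1-\frac1M\Big)\sum_k\lambda_k^\nu\varkappa_k+O(r_T)=O\Big(\frac{|\kappa_4|}N+\frac{\sqrt N}T\Big)=o(T^{-1/2}).
\]
Next, put $U_k=M^{-1}\sum_j\{(J_{jk}^0)^2-\beta_k\}$. Up to a constant,
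\[
T\hat F_{3,T}^0=2\Re\sum_{j,k}\lambda_k^\nu\beta_k^*(J_{jk}^0)^2+M\sum_k\lambda_k^\nu|U_k|^2 .
\]
The first sum has variance $o(T)$ by Lemma \ref{prod}a), \eqref{beta} and \eqref{high}. If $J=x+iy$, then $\Re J^2=x^2-y^2$ and $\Im J^2=\{(x+y)^2-(x-y)^2\}/2$. So Lemma \ref{squares} applies to $\Re U_k$ and $\Im U_k$, and as in \eqref{quad} the second sum has variance $O(T/M)$. With \eqref{freeze} we get $\sd(\hat F_{3,T})=o(T^{-1/2})$. Clearly also $\sd(\hat B_T)=o(T^{-1/2})$.

For $c=(2\pi,-4\pi)^\top$ we have $H_c=0$ under $H_0$. Theorem \ref{main} now gives
\[
\sqrt T\check D_T^2\toD\mathcal N(0,\tau^2),\qquad\tau^2=4\pi\int_{-\pi}^\pi\lambda^{2\nu}f^4\,d\lambda>0 .
\]
By Lemmas \ref{dft} and \ref{squares}, $\|\bar I_k-\bar f_k\|_4\le Cg_k^2\{k^{-1/2}+o(1)\}$ uniformly in $k$. Therefore $\E|\hat\tau^2-16\pi^2N^{-1}\sum_k\lambda_k^{2\nu}\bar f_k^{\,4}|\to0$, and $\hat\tau^2\toP\tau^2$.

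b) By Lemma \ref{dft}, $\|J_{jk}-\tilde J_{jk}\|_4\le Cg_{jk}\{k^{-1/2}+o(1)\}$ uniformly in $j$ and $k$. Replacing $J_{jk}$ by $\tilde J_{jk}$ thus changes each $\hat F_{i,T}$ by $o(1)$ in $L^1$. The $W_{jk}$ are independent over $j$, and for $k<N/2$ they satisfy $\E|W_{jk}|^2=1$, $\E W_{jk}^2=0$ and $\E|W_{jk}|^4=2+O(1/N)$. Dominated convergence gives $\E\hat D_T^2\to D^2$, $\E\hat B_T\to0$ and $\E\hat F_{3,T}\to0$. The last two statistics are non-negative, and $\Var\hat D_T^2\to0$ by Theorem \ref{main}. Hence $\check D_T^2\toP D^2$.

Finally, $\E\hat\tau^2\le CN^{-1}\sum_kw_k^2\le C$. If the continuous function $f$ depends on $u$, then $D^2>0$, and the claim follows. $\hfill\Box$

\section{Appendix: auxiliary lemmas}

The first three lemmas rest on the inequality of Efron and Stein (1981), in the form given by Steele (1986). Let $F\in L^2$ be a real function of independent variables, and let $F^{(r)}$ be obtained by resampling the $r$-th of them. Then
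\[
\Var F\le\sum_r\E(F-F^{(r)})_+^2=\sum_r\E\Var_rF,
\]
where $\Var_r$ is the variance in the $r$-th variable. Bounding polynomials by their derivatives, and higher moments by resampling, are known ideas [see Adamczak and Wolff (2015) and Boucheron, Bousquet, Lugosi and Massart (2005)]. We prove the versions needed here.

Let $\mathbf Z_r=(Z_r^{(1)},\dots,Z_r^{(q)})$, $r\in\Z$, be independent and identically distributed centered vectors, where $q\le4$. Their coordinates may be dependent or equal. The constants below depend only on a bound for $\max_a\|Z_r^{(a)}\|_8$.

\begin{lem}\label{poinc}
Let $F$ be a polynomial of degree at most four in finitely many linear forms in the $\mathbf Z_r$ with square summable coefficients. If $\partial_r^\alpha$ denotes partial derivatives with respect to the coordinates of $\mathbf Z_r$, then
\[
\sd(F)^2\le C\sum_r\sum_{1\le|\alpha|\le4}\E|\partial_r^\alpha F|^2 .
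\]
\end{lem}

\begin{proof}
By the Efron--Stein inequality it suffices to treat a polynomial $P(z)=\sum_\alpha P_\alpha z^\alpha$ of a single vector $\mathbf Z$. Clearly $\sd(P(\mathbf Z))^2\le C\sum_{\alpha\ne0}|P_\alpha|^2$. The mean $\E\,\partial^\alpha P(\mathbf Z)$ equals $\alpha!\,P_\alpha$ plus a linear combination, with bounded weights, of the $P_\beta$ with $|\beta|>|\alpha|$. Downward induction on $|\alpha|$ gives $\sum_{\alpha\neq0}|P_\alpha|^2\le C\sum_{\alpha\ne0}|\E\,\partial^\alpha P(\mathbf Z)|^2$.
\end{proof}

\begin{lem}\label{prod}
For $a=1,\dots,q$ and $i$ in a finite set, let $\xi_{ia}=\sum_rc_{ia}(r)Z_r^{(a)}$. Suppose that each complex matrix $(c_{ia}(r))_{i,r}$ has operator norm at most one. Put $F=\sum_ip_i\prod_{a=1}^q\xi_{ia}$.
\begin{itemize}
\item[a)] $\sd(F)^2\le C\sum_i|p_i|^2$.
\item[b)] If $q\ge2$, then $\sd(F)^2\le C\sum_i|p_i|^2\big(\|c_{i1}\|^2+|\E\prod_{a\ge2}\xi_{ia}|^2\big)$.
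\item[c)] If $|Z_r^{(a)}|\le B$ for all $a$, then $\|F-\E F\|_4^2\le C_B\sum_i|p_i|^2$.
\end{itemize}
By homogeneity, the bound for $\sd(F)$ in a) is in general proportional to the product of the $q$ operator norms and the $q$ norms $\|Z_r^{(a)}\|_8$.
\end{lem}

\begin{proof}
The non-zero derivatives of $F$ with respect to $\mathbf Z_r$ are
\[
G_{S,r}=\sum_ip_i\prod_{a\in S}c_{ia}(r)\prod_{a\notin S}\xi_{ia},\qquad\emptyset\ne S\subset\{1,\dots,q\}.
\]
Choose $a_0\in S$. We enlarge $\sum_r|G_{S,r}|^2$ by giving each factor in $S$ its own summation index $r_a$. We then use the operator norm bound in the index $r_{a_0}$ and sum over the other indices. This gives
\begin{equation}\label{key}
\sum_r|G_{S,r}|^2\le\sum_i|p_i|^2\prod_{a\in S\setminus\{a_0\}}\|c_{ia}\|^2\prod_{a\notin S}|\xi_{ia}|^2 .
\end{equation}
By H\"older's inequality, the mean of the right side is at most $C\sum_i|p_i|^2\prod_{a\ne a_0}\|c_{ia}\|^2$. Part a) follows from Lemma \ref{poinc}.

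b) If $S\ne\{1\}$, we can choose $a_0\ne1$, and the factor $\|c_{i1}\|^2$ appears. For $S=\{1\}$ write $\E|G_{S,r}|^2=|\E G_{S,r}|^2+\sd(G_{S,r})^2$. The operator norm bound gives $\sum_r|\E G_{S,r}|^2\le\sum_i|p_i|^2|\E\prod_{a\ge2}\xi_{ia}|^2$. Part a), applied to the remaining $q-1$ factors, gives $\sd(G_{S,r})^2\le C\sum_i|p_i|^2|c_{i1}(r)|^2$. Now sum over $r$.

c) Let $Y$ be the real or the imaginary part of $F-\E F$, and put $V=\sum_r(Y-Y^{(r)})^2$. Taylor's formula gives $V\le C_B\sum_S\sum_r|G_{S,r}|^2$. All moments of the $\xi_{ia}$ are now bounded, so \eqref{key} yields $\|V\|_2\le C_B\sum_i|p_i|^2$. Since $(Y^2-(Y^{(r)})^2)_+\le2|Y||Y-Y^{(r)}|$, the Efron--Stein inequality gives
\[
\|Y\|_4^4-\|Y\|_2^4=\Var(Y^2)\le4\|Y\|_4^2\|V\|_2 .
\]
Hence $\|Y\|_4^2\le\|Y\|_2^2+4\|V\|_2$, and the claim follows from a).
\end{proof}

\begin{lem}\label{squares}
Let $\xi_i=\sum_rc_i(r)Z_r$ be real linear forms with $\|(\xi_i)\|_\op\le1$. Let their finite index set be partitioned into sets $\mathcal I_k$. For real $p_i$ put
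\[
U_k=\sum_{i\in\mathcal I_k}p_i(\xi_i^2-\E\xi_i^2),\qquad P_k^2=\sum_{i\in\mathcal I_k}p_i^2 .
\]
Then $\|U_k\|_4\le CP_k$ and $\Var(\sum_kU_k^2)\le C\sum_kP_k^4$.
\end{lem}

\begin{proof}
The variable $U_k$ is a centered quadratic form in the $Z_r$ whose matrix has Hilbert--Schmidt norm at most $P_k$. If $\E Z_r^8<\infty$, the $L^4$-norm of such a form is bounded by a constant times this norm [Whittle (1960), Theorem 2]. This is the first claim.

We have $\partial_rU_k=2\sum_{i\in\mathcal I_k}p_ic_i(r)\xi_i$ and $\partial_r^2U_k=2\sum_{i\in\mathcal I_k}p_ic_i(r)^2$. The derivatives of $\sum_kU_k^2$ are linear combinations of the sums over $k$ of
\[
U_k\,\partial_rU_k,\qquad U_k\,\partial_r^2U_k,\qquad(\partial_rU_k)^2,\qquad\partial_rU_k\,\partial_r^2U_k,\qquad(\partial_r^2U_k)^2 .
\]
The matrix $(c_i(r)^2)$ has row and column sums at most one, so its operator norm is at most one. For the first two types we get
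\[
\sum_r\Big(\sum_kU_k\,\partial_rU_k\Big)^2\le4\sum_kU_k^2\sum_{i\in\mathcal I_k}p_i^2\xi_i^2,\qquad
\sum_r\Big(\sum_kU_k\,\partial_r^2U_k\Big)^2\le4\sum_kU_k^2P_k^2 .
\]
Both have mean at most $C\sum_kP_k^4$.

Next, $\|\partial_rU_k\|_4^2$ and $|\partial_r^2U_k|^2$ are both at most $C\sum_{i\in\mathcal I_k}p_i^2c_i(r)^2$. So for each of the last three types, the sum over $k$ has $L^2$-norm at most $C\sum_ip_i^2c_i(r)^2$. The squares of these bounds sum over $r$ to at most $C\sum_ip_i^4\le C\sum_kP_k^4$. Lemma \ref{poinc} completes the proof.
\end{proof}

\begin{lem}\label{calc}
Let $d:[0,1]\to\R$ have a Lipschitz continuous derivative. Let $\Phi(x)=\sum_k\omega_ke^{y_kx}$ be a finite sum with $\omega_k\ge0$ and $0\le y_k\le\ell$, where $\ell\ge1$. Then, with a constant $C$ depending only on $d$,
\[
\int_0^1|d'(u)|\,\Phi''(d(u))^{1/2}du\le C(\ell Q)^{1/2},\qquad Q=\int_0^1\Phi(d(u))\,du .
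\]
\end{lem}

\begin{proof}
We have $0\le\Phi'\le\ell\Phi$ and $0\le\Phi''\le\ell\Phi'$. If $d'$ has zeros, let $u_-$ and $u_+$ be the first and the last one. Integration by parts gives
\[
\int_{u_-}^{u_+}(d')^2\,\Phi''(d)\,du\le\ell\int_{u_-}^{u_+}d'\,(\Phi\circ d)'\,du=-\ell\int_{u_-}^{u_+}d''\,\Phi(d)\,du\le C\ell Q .
\]
The Cauchy--Schwarz inequality now settles the interval $[u_-,u_+]$.

On each of the at most two remaining intervals $d$ is monotone. Each of them contributes at most $\int_{x_0}^{x_1}\Phi''(x)^{1/2}dx$, where $[x_0,x_1]$ is the range of $d$. Put $\rho(x)=x_1-x+1/\ell$. Then $\int_{x_0}^{x_1}\rho^{-2}dx\le\ell$, and two integrations by parts give
\[
\int_{x_0}^{x_1}\Phi''\rho^2\,dx\le\frac{3\Phi(x_1)}\ell+2\int_{x_0}^{x_1}\Phi\,dx .
\]
The last integral is at most $\|d'\|_\infty Q$. Also $\Phi(x_1)/\ell\le CQ$, because $\Phi(d(u))\ge\eta\Phi(x_1)$ within distance $1/\ell$ of a maximizer of $d$. A second use of the Cauchy--Schwarz inequality proves the lemma.
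\end{proof}

\begin{lem}\label{noise}
Let $Y_k=(|W_{1k}|^4,|W_{1k}|^2)^\top$. For $1\le k,k'<N/2$,
\[
\Cov(Y_k,Y_{k'})=\begin{pmatrix}20&4\\4&1\end{pmatrix}1_{\{k=k'\}}+\frac{\kappa_4}N\begin{pmatrix}16&4\\4&1\end{pmatrix}+\rho_{kk'},\qquad\max_k\sum_{k'}\|\rho_{kk'}\|\le\frac CN .
\]
In particular, the block matrix $(\rho_{kk'})$ has operator norm $O(1/N)$.
\end{lem}

\begin{proof}
Put $W_{1,-k}=W_{1k}^*$, and let $\kappa_p$ be the $p$-th cumulant of $Z_t$. The joint cumulant of $W_{1k_1},\dots,W_{1k_p}$ equals $\kappa_pN^{1-p/2}$ if $k_1+\dots+k_p\equiv0$ modulo $N$, and it vanishes otherwise. Each covariance is a sum of products of such cumulants, taken over the partitions of the factors which have no singletons and connect the two monomials.

Partitions into pairs contribute only if $k=k'$. They give the covariances of $(E^2,E)$ for a standard exponential variable $E$, which form the first matrix.

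The terms of order $1/N$ come from partitions with one set of size four, or two sets of size three, all other sets being pairs. Let $k\ne k'$. A set of size four must then consist of the frequencies $k,-k,k',-k'$. It can be chosen in $16$, $4$ or $1$ ways, which gives the second matrix. Sets of size three require $k\equiv\pm2k'$ or $k'\equiv\pm2k$. All remaining partitions contribute $O(N^{-2})$.

Thus $\rho_{kk'}=O(1/N)$ for a bounded number of $k'$ for each $k$, including $k'=k$, and $\rho_{kk'}=O(N^{-2})$ otherwise. The last statement follows from Schur's test.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162, 531--586.
\item Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.
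\item Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. \emph{Ann. Statist.} 25, 1--37.
\item Deo, R. S. and Chen, W. W. (2000). On the integral of the squared periodogram. \emph{Stochastic Process. Appl.} 85, 159--176.
\item Dette, H., Preu\ss, P. and Sen, K. (2017). Detecting long-range dependence in non-stationary time series. \emph{Electron. J. Stat.} 11, 1600--1659.
\item Dette, H., Preu\ss, P. and Vetter, M. (2011). A measure of stationarity in locally stationary processes with applications to testing. \emph{J. Amer. Statist. Assoc.} 106, 1113--1124.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.
\item Fa\"y, G. (2008). Moment bounds for non-linear functionals of the periodogram. arXiv:0807.5096.
\item Fa\"y, G., Moulines, E. and Soulier, P. (2002). Nonlinear functionals of the periodogram. \emph{J. Time Series Anal.} 23, 523--553.
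\item Fox, R. and Taqqu, M. S. (1987). Central limit theorems for quadratic forms in random variables having long-range dependence. \emph{Probab. Theory Related Fields} 74, 213--240.
\item Hurvich, C. M. and Beltrao, K. I. (1993). Asymptotics for the low-frequency ordinates of the periodogram of a long-memory time series. \emph{J. Time Series Anal.} 14, 455--472.
\item K\"unsch, H. (1986). Discrimination between monotonic trends and long-range dependence. \emph{J. Appl. Probab.} 23, 1025--1030.
\item Orey, S. (1958). A central limit theorem for $m$-dependent random variables. \emph{Duke Math. J.} 25, 543--546.
\item Ould Haye, M. and Philippe, A. (2025). A frequency-domain nonstationarity test for dependent data. arXiv:2510.24319.
\item Ould Haye, M. and Philippe, A. (2026). From nonstationarity to stationarity via $1/f$ noise: discrete Fourier transforms and sample mean asymptotics for testing. arXiv:2605.28339.
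\item Preu\ss, P. and Vetter, M. (2013). Discriminating between long-range dependence and non-stationarity. \emph{Electron. J. Stat.} 7, 2241--2297.
\item Reisen, V. A., Moulines, E., Soulier, P. and Franco, G. (2007). Log-average periodogram estimator of the memory parameter. arXiv:0712.0814.
\item Sen, K., Preu\ss, P. and Dette, H. (2016). Measuring stationarity in long-memory processes. \emph{Statist. Sinica} 26, 313--357. arXiv:1303.3482.
\item Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} 14, 753--758.
\item Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory Probab. Appl.} 5, 302--305.
\end{list}

\end{document}
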